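\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\p{\partial}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\step}[1]{\par\vskip8pt\noindent\fbox{STEP~#1}\quad}

\title{A short proof of global solvability for the isothermal Matovich-Pearson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Matovich-Pearson model for the isothermal drawing of a viscous fiber without surface tension. Feireisl, Lauren\c{c}ot and Mikeli\'c showed that it has a unique global-in-time strong solution. We give an elementary proof of their theorem. When the tension in the fiber is prescribed, the stream function solves, at each time, an autonomous scalar differential equation in the axial variable. The cross section is the derivative of this solution, so it cannot vanish. The tension is then found by one application of the contraction principle on the whole time interval. The data need only be Lipschitz continuous.

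\bigskip

{\bf Keywords:} Fiber drawing; Matovich-Pearson equations; stream function; Lagrangian coordinate; contraction principle.

\bigskip

{\bf Mathematics Subject Classification:} 35Q35; 35A01; 35A02; 76D03
\end{abstract}

\section{Introduction}

In fiber drawing, a molten material leaves a die at one speed and is wound up, some distance away, at a higher speed. If the filament is slender and viscous forces dominate, its state is described by the cross-sectional area $A$ and the axial velocity $v$. Mass conservation and the axial balance of forces then give the \emph{Matovich-Pearson equations}, see Kase \& Matsuo \cite{KM} and Matovich \& Pearson \cite{MP}. We deal with constant viscosity and no surface tension. The main mathematical issue is to show that the filament does not break, meaning that $A$ stays positive.

Short-time existence of smooth solutions, for a nonisothermal version of the model, is due to Hagen \& Renardy \cite{HR99}. Global existence and uniqueness for the isothermal problem was obtained in two works. Feireisl, Lauren\c{c}ot \& Mikeli\'c \cite[Theorem~3]{FLM} regularize the problem near $t=0$ and build a local solution from energy estimates, an $H^2$ theory of the transport equation, and Schauder's theorem. They continue it with the help of barriers for $\p_x\log A$, and remove the regularization by compactness. Hagen \& Renardy \cite{HR11} represent the cross section in a Lagrangian variable. They deduce that there is neither breakup nor loss of smoothness, and so extend local solutions to global ones. The same plan is followed in \cite{Rev} for a prescribed pulling force. (Our account of \cite{HR11,Rev} relies on their abstracts.)

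These proofs all start from a local solution and then show that it does not degenerate. Here we use the Lagrangian representation to \emph{construct} the solution, and we take the tension, a function of time only, as the unknown. Each trial tension produces a cross section that is positive on the whole domain, because a solution of a Lipschitz autonomous equation cannot reach an equilibrium. Hence no local theory, continuation, truncation, regularization or compactness is needed. The resulting Theorem~\ref{Main} contains \cite[Theorem~3]{FLM}, with the same class of solutions and weaker hypotheses on the data.

Several ingredients are borrowed. The integration of the equations along particle paths is classical in the theory of viscous threads, see Wilson \cite{W}, Dewynne, Ockendon \& Wilmott \cite{DOW} and Renardy \cite{R}. It is also the basis of \cite{HR11}, which is the work closest to ours. The formula for the tension in terms of $A$, its upper bound, and the role of $\p_x\log A$ all appear in \cite{FLM}. The weighted norm is Bielecki's \cite{B}. What we add is the construction through the differential equation (\ref{ODE}) below, which turns the problem into a single global contraction. No result of the papers just cited is used in the proofs.

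\section{The isothermal drawing problem}

Given $T,L,\mu>0$, we look for $A$ and $v$ on $Q_T=(0,T)\times(0,L)$ such that
\begin{gather}
\p_t A+\p_x(vA)=0,\label{Mass}\\
\p_x(3\mu A\,\p_x v)=0,\label{Force}\\
A(t,0)=S_0(t),\qquad A(0,x)=S_1(x),\label{BCA}\\
v(t,0)=v_{in}(t),\qquad v(t,L)=v_L(t).\label{BCv}
\end{gather}
Throughout, the data are assumed to obey
\begin{equation}\label{Data}
\left\{\begin{array}{l}
S_0,\ v_{in},\ v_L\in W^{1,\infty}(0,T),\qquad S_1\in W^{1,\infty}(0,L),\qquad S_0(0)=S_1(0),\\[4pt]
0<v_m\le v_{in}\le v_L\le V_M,\qquad 0<S_m\le S_0,\,S_1\le S_M,
\end{array}\right.
\end{equation}
with constants $v_m,V_M,S_m,S_M$. In \cite{FLM} it is required in addition that $S_0\in W^{2,\infty}$, $S_1\in H^2$ and $v_{in}<v_L$. Functions in $W^{1,\infty}$ are identified with Lipschitz functions on the closed interval or rectangle. The following is the notion of solution of \cite[Definition~1]{FLM}.

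\begin{definition}
A strong solution of (\ref{Mass})--(\ref{BCv}) is a pair $(A,v)$ such that $A$, $v$ and $\p_xv$ belong to $W^{1,\infty}(Q_T)$, $A>0$ in $Q_T$, equations (\ref{Mass})--(\ref{Force}) hold almost everywhere, and (\ref{BCA})--(\ref{BCv}) hold pointwise.
\end{definition}

\subsection{Labels of the particles}

By (\ref{Force}), $\chi=A\,\p_xv$ depends on $t$ only. Up to the factor $3\mu$, it is the tension in the fiber. Equation (\ref{Mass}) becomes $\p_tA+v\,\p_xA=-\chi$, so the cross section carried by a particle is its value on entry minus the integral of $\chi$ since then. This motivates the following definitions.

The functions
\[
M(t)=\int_0^t v_{in}S_0\,ds,\qquad N(x)=\int_0^x S_1\,d\xi
\]
are of class $C^1$, with $M'\ge v_mS_m$ and $N'\ge S_m$. We give the label $-M(t)$ to the particle entering at time $t$, and the label $N(x)$ to the particle initially at $x$. The entry time $\tau$ and the entry area $a$ are defined on $[-M(T),N(L)]$ by
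\[
\begin{array}{lll}
\tau(-M(t))=t,\quad & a(-M(t))=S_0(t),\quad & 0\le t\le T,\\[3pt]
\tau(N(x))=0, & a(N(x))=S_1(x), & 0\le x\le L.
\end{array}
\]
The two lines agree at the label $0$, since $S_0(0)=S_1(0)$. We extend $\tau$ and $a$ continuously by constants to $\mathbb R$. Both are Lipschitz, because $M^{-1}$ and $N^{-1}$ are.

For $\chi\in C([0,T])$, put
\begin{equation}\label{DefB}
B_\chi(t,m)=a(m)-\int_{\tau(m)}^t\chi(s)\,ds,\qquad (t,m)\in[0,T]\times\mathbb R.
\end{equation}
This function is Lipschitz, $\p_tB_\chi=-\chi$, and
\begin{equation}\label{Bdata}
B_\chi(t,-M(t))=S_0(t),\qquad B_\chi(0,N(x))=S_1(x).
\end{equation}
Since $m\ge -M(t)$ implies $0\le\tau(m)\le t$, we also have
\begin{equation}\label{Bup}
B_\chi(t,m)\le S_M\qquad\mbox{if }\ \chi\ge0\ \mbox{ and }\ m\ge-M(t).
\end{equation}

\section{Solution for a prescribed tension}

Set
\begin{gather*}
\chi_M=\frac{V_MS_M}{L},\qquad X=\{\chi\in C([0,T]) : 0\le\chi\le\chi_M\},\\
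\Lambda=\Lip(a)+\chi_M\Lip(\tau),\qquad A_m=S_me^{-\Lambda L}.
\end{gather*}
For $\chi\in X$, the function $B_\chi(t,\cdot)$ has Lipschitz constant at most $\Lambda$. Regarding $t\in[0,T]$ as a parameter, we solve
\begin{equation}\label{ODE}
\p_x\psi=B_\chi(t,\psi),\quad 0\le x\le L,\qquad \psi(t,0)=-M(t).
\end{equation}
There is exactly one solution $\psi_\chi$, and it is continuous on $\overline{Q_T}$ (see the Appendix). We define
\begin{equation}\label{DefAv}
A_\chi=\p_x\psi_\chi=B_\chi(t,\psi_\chi),\qquad
v_\chi(t,x)=v_{in}(t)+\chi(t)\int_0^x\frac{d\xi}{A_\chi(t,\xi)}.
\end{equation}

\begin{proposition}\label{Given}
Let $\chi\in X$. Then $A_\chi$ is Lipschitz on $\overline{Q_T}$ and satisfies (\ref{BCA}) and
\begin{equation}\label{Bounds}
A_m\le A_\chi\le S_M.
\end{equation}
In particular $v_\chi$ is well defined. Moreover, $(A_\chi,v_\chi)$ solves (\ref{Mass}) in the sense of distributions.
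\end{proposition}

\begin{proof}
We drop the subscript $\chi$.

\step{1} By (\ref{Bdata}), $A(t,0)=S_0(t)$. Also by (\ref{Bdata}), $N$ solves (\ref{ODE}) for $t=0$, so $\psi(0,\cdot)=N$ and $A(0,\cdot)=S_1$.

Fix $t$. Since $|A(t,x)-A(t,y)|\le\Lambda|\psi(t,x)-\psi(t,y)|$, the function $A(t,\cdot)$ is Lipschitz and
\[
|\p_xA|\le\Lambda|\p_x\psi|=\Lambda|A|\qquad\mbox{for a.e. }x.
\]
Thus $e^{\Lambda x}A(t,x)$ is nondecreasing in $x$ as long as it is positive. It starts from $S_0(t)\ge S_m$, so $A(t,x)\ge S_me^{-\Lambda x}\ge A_m$ on $[0,L]$. Consequently $\psi(t,x)\ge-M(t)$, and (\ref{Bup}) gives $A\le S_M$.

\step{2} Separating variables in (\ref{ODE}), we get
\[
G(t,\psi(t,x))=x,\qquad\mbox{where}\quad G(t,m)=\int_{-M(t)}^m\frac{d\eta}{B(t,\eta)}.
\]
Fix $(t,x)\in Q_T$. By Step~1, $B$ is positive on a neighborhood of the segment $\{t\}\times[-M(t),\psi(t,x)]$. There $1/B$ and $\p_t(1/B)=\chi/B^2$ are continuous, so $G$ is $C^1$ near $(t,\psi(t,x))$. At this point $\p_mG=1/A(t,x)$, and the substitution $\eta=\psi(t,\xi)$ yields
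\[
\p_tG=\frac{M'(t)}{S_0(t)}+\chi(t)\int_{-M(t)}^{\psi(t,x)}\frac{d\eta}{B(t,\eta)^2}
=v_{in}(t)+\chi(t)\int_0^x\frac{d\xi}{A(t,\xi)}=v(t,x).
\]
By the implicit function theorem, the continuous function $\psi$ is $C^1$ in $Q_T$, with
\begin{equation}\label{Stream}
\p_x\psi=A,\qquad\p_t\psi=-vA.
\end{equation}
These derivatives are bounded, so $\psi$ is Lipschitz, and so is $A=B(t,\psi)$. Equality of the mixed distributional derivatives of $\psi$ is (\ref{Mass}).
\end{proof}

The outlet condition $v_\chi(t,L)=v_L(t)$ is equivalent to $\chi=\Phi(\chi)$, where
\begin{equation}\label{DefPhi}
\Phi(\chi)(t)=\bigl(v_L(t)-v_{in}(t)\bigr)\left(\int_0^L\frac{dx}{A_\chi(t,x)}\right)^{-1}.
\end{equation}

\begin{proposition}\label{Fixed}
The map $\Phi$ has exactly one fixed point in $X$.
\end{proposition}

\begin{proof}
By (\ref{Bounds}), the integral in (\ref{DefPhi}) is at least $L/S_M$. It is continuous in $t$, so $\Phi(X)\subset X$.

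Take $\chi_1,\chi_2\in X$, with associated functions $B_i,\psi_i,A_i$, and put $D(t)=\int_0^t|\chi_1-\chi_2|\,ds$. As $0\le\tau(\psi_2(t,x))\le t$, formula (\ref{DefB}) gives $|B_1(t,\psi_2)-B_2(t,\psi_2)|\le D(t)$. Therefore
\[
|A_1-A_2|(t,x)\le D(t)+\Lambda|\psi_1-\psi_2|(t,x)\le D(t)+\Lambda\int_0^x|A_1-A_2|(t,\xi)\,d\xi,
\]
and Gronwall's lemma in $x$ shows that $|A_1-A_2|\le e^{\Lambda L}D(t)$. Using (\ref{Bounds}) again,
\[
|\Phi(\chi_1)-\Phi(\chi_2)|(t)\le\frac{V_MS_M^2}{L^2}\int_0^L\frac{|A_1-A_2|}{A_1A_2}\,dx\le K\int_0^t|\chi_1-\chi_2|\,ds,
\]
with $K=\chi_MS_MA_m^{-2}e^{\Lambda L}$. Hence $\Phi$ is a contraction with constant $1/2$ for the norm $\max_{[0,T]}e^{-2Kt}|\chi(t)|$. Since $X$ is complete for this norm, Banach's theorem applies.
\end{proof}

\section{Global existence and uniqueness of the strong solution}

We can now state and prove the main result.

\begin{theorem}\label{Main}
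Let $T>0$ be arbitrary and assume (\ref{Data}). Then problem (\ref{Mass})--(\ref{BCv}) has exactly one strong solution on $Q_T$. It satisfies $A_m\le A\le S_M$ on $\overline{Q_T}$ and
\[
A,\ \p_tA,\ \p_xA,\ v,\ \p_tv,\ \p_xv,\ \p^2_{tx}v,\ \p_x^2v\in L^\infty(Q_T).
\]
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\chi$ be the fixed point of $\Phi$, and $(A,v)=(A_\chi,v_\chi)$. By Proposition~\ref{Given}, $A$ and $1/A$ are Lipschitz. Then $\chi=\Phi(\chi)$ is Lipschitz by (\ref{DefPhi}), and so are $v$ and $\p_xv=\chi/A$. Proposition~\ref{Given} gives the bounds on $A$, the conditions (\ref{BCA}), and equation (\ref{Mass}), which now holds almost everywhere. Equation (\ref{Force}) follows from $A\,\p_xv=\chi(t)$, and (\ref{BCv}) from (\ref{DefAv}) and $\chi=\Phi(\chi)$.

\medskip

\emph{Uniqueness.} Let $(A,v)$ be any strong solution. By (\ref{Force}), the Lipschitz function $A\,\p_xv$ equals some $\chi(t)$. In $Q_T$, $\p_xv$ has the sign of $\chi$, so $v_L\ge v_{in}$ forces $\chi\ge0$. Define
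\[
\psi(t,x)=\int_0^xA(t,\xi)\,d\xi-M(t),\qquad E=A-B_\chi(t,\psi).
\]
Integrating (\ref{Mass}) in $x$, we see that $\psi$ is $C^1$ and satisfies (\ref{Stream}). In particular $\p_t\psi+v\,\p_x\psi=0$. The function $E$ is Lipschitz and, by (\ref{Bdata}), it vanishes for $x=0$ and for $t=0$.

Write $B_\chi(t,m)=F(m)-\int_0^t\chi\,ds$, where $F=B_\chi(0,\cdot)$ is Lipschitz. Since $\p_x\psi>0$ in $Q_T$, preimages of null sets under $\psi$ are null. So $F$ is differentiable at $\psi(t,x)$ for a.e. $(t,x)$, and the chain rule gives
\[
(\p_t+v\,\p_x)\bigl[B_\chi(t,\psi)\bigr]=-\chi=(\p_t+v\,\p_x)A\qquad\mbox{a.e. in }Q_T.
\]
Thus $\p_tE+v\,\p_xE=0$. Together with (\ref{Mass}), this gives $\p_t(AE^2)+\p_x(vAE^2)=0$, whence
\[
\int_0^L(AE^2)(t,x)\,dx=-\int_0^tv_L(s)\,(AE^2)(s,L)\,ds\le0.
\]
Therefore $E=0$, which means that $\psi$ solves (\ref{ODE}).

Now (\ref{Bup}) gives $A\le S_M$, so $\chi\le S_M\,\p_xv$ in $Q_T$. Integrating in $x$, we obtain $\chi\le\chi_M$, that is, $\chi\in X$. Uniqueness for (\ref{ODE}) yields $A=A_\chi$, and then $v=v_\chi$. The outlet condition says that $\chi=\Phi(\chi)$. By Proposition~\ref{Fixed}, $(A,v)$ is the solution constructed above.
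\end{proof}

\begin{remark}
The regularity assumed in (\ref{Data}) cannot be lowered, since the traces of a strong solution are Lipschitz. Furthermore,
\[
\Lambda\le\frac1{S_m}\max\left\{\|S_1'\|_\infty,\ \frac{\|S_0'\|_\infty}{v_m}\right\}+\frac{\chi_M}{v_mS_m},
\]
so the lower bound $A_m$ depends on $T$ only through the bounds on the data.
\end{remark}

\section{Appendix}

We record the form of the Cauchy-Lipschitz theorem used for (\ref{ODE}), see \cite[Chapters II, III and V]{H}.

\begin{theorem}
Let $B$ be Lipschitz on $[0,T]\times\mathbb R$ and let $b\in C([0,T])$. For each $t\in[0,T]$, the problem $\p_x\psi=B(t,\psi)$, $\psi(t,0)=b(t)$, has a unique solution $\psi(t,\cdot)\in C^1([0,L])$. The function $\psi$ is continuous on $[0,T]\times[0,L]$.
\end{theorem}

\end{document}
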